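# On the hysteresis of self-gravitating Brownian fermions and bacterial populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Smoluchowski–Poisson system for fermions and the Keller–Segel system with finite size effects, and prove that both have a hysteretic cycle. In a large ball there are exactly two branches of stable equilibria. We compute the temperatures at which they end, and obtain three terms of the explosion threshold. When the temperature varies slowly, every solution, symmetric or not, follows one branch to its end and then jumps to the other. We also count all the equilibria: where the classical gas has $N$, the regularized models have exactly $2N+1$. This settles, with a correction, a conjecture of Dolbeault and Stańczy. For bacteria, the explosion threshold is independent of the shape of the container at leading order, and there is no hysteresis in one or two dimensions.

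## 1. Introduction

Overdamped particles under their own gravity and cells attracted by their own secretion obey the same drift-diffusion equation, which blows up at low temperature. Chavanis, Ribot, Rosier & Sire [1] removed the singularity by an exclusion principle, acting in phase space for fermions and in physical space for bacteria. For fermions they presented simulations of a cycle: the gas collapses when cooled below $T_c$, and the resulting object explodes only when heated above a larger temperature $T_*$. For bacteria they predicted the same cycle without proof.

The physical picture is well developed. Chavanis [2] computed the series of equilibria of fermions, discussed stability by the turning point method, and estimated the transition temperatures with a core-halo ansatz. The exclusion constraint in physical space is studied in [3, 4], where no transition is found in dimensions one and two. These works rely on numerical integration or on approximations.

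Rigorous results are more limited. The mean-field free energy of gravitating fermions was derived by Hertel & Thirring [5], and Messer [6] proved that it has a phase transition. Existence results for the evolution and for equilibria are given in [7, 8] for fermions, and in [9, 10] for related chemotactic models. The closest work is that of Dolbeault & Stańczy [11] (see also [12]). They showed by perturbation that the classical isothermal spheres persist for weak degeneracy, which bounds the number of equilibria from below, and they left the exact number as a conjecture. That method does not reach the states with a degenerate core, which are responsible for the explosion.

In this paper we control the whole series of equilibria, for both models at once. We classify the stable states (Theorem 1), count all states (Theorem 2), and derive the cycle from the evolution equation for arbitrary initial data (Theorem 3). We then treat containers of any shape (Theorem 4). The main ingredient is an expansion of the core-halo solutions that can be differentiated twice. The asymptotic estimates are proved in the Appendices.

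## 2. The two regularized models

In suitable units, both models of [1] read
$$\partial_t\rho=\nabla\cdot\big[g(\rho)\nabla(Tu-c)\big],\qquad \rho=T^kf(u),\qquad-\Delta c=\rho\quad\text{in }\Omega\subset\mathbb R^d.\tag{1}$$
We impose zero flux and $c=0$ on $\partial\Omega$. The mass is $M=|B_1|$, the volume of the unit ball. The two cases are as follows.

**(B) Bacteria.** Here $k=0$, $g=\rho(1-\rho)$ and $f(u)=1/(1+e^{-u})$. Thus $\partial_t\rho=T\Delta\rho-\nabla\cdot(\rho(1-\rho)\nabla c)$, and $T$ measures diffusion relative to chemotaxis.

**(F) Fermions.** Here $d=3$, $k=3/2$, $g=\rho$ and
$$f(u)=\frac2{\sqrt\pi}\int_0^\infty\frac{\sqrt v\,dv}{1+e^{v-u}}.$$
The term $\rho\nabla(Tu)$ is the gradient of the Fermi pressure.

Except in Sec. 7, $\Omega=B_R$ with $R>1$. A large $R$ corresponds to a weak regularization. We set
$$\frac1\gamma=k+\frac{d(1-k)}2,\qquad\nu=\frac{\gamma(k-1)}2,\qquad\text{so that}\quad\gamma=1+\nu(d-2).$$
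Explicitly, $(\gamma,\nu)=(2/d,-1/d)$ in (B) and $(4/3,1/3)$ in (F).

A *solution* is a nonnegative weak solution in $L^2_{\rm loc}([0,\infty);H^1)$ that is bounded on bounded time intervals, with $\rho\le1$ in (B). Our statements apply to every such solution. At constant temperature the free energy
$$F_T[\rho]=\int\Psi_T(\rho)-\frac12\int\rho c,\qquad\Psi_T(\rho)=T\int_0^\rho f^{-1}(T^{-k}v)\,dv,$$
satisfies (Appendix C)
$$\frac{d}{dt}F_T=-\int g(\rho)\,|\nabla(Tu-c)|^2.\tag{2}$$
The equilibria are therefore the densities for which $Tu-c$ is constant.

Let $G$ be the inverse of the Dirichlet operator $-\Delta$. The second variation of $F_T$ is
$$Q(\psi)=\int\Psi_T''(\rho)\psi^2-\int\psi\,G\psi,\qquad\int\psi=0.$$
An equilibrium is *stable* if $Q$ is positive definite, *unstable* if $Q$ takes a negative value, and *marginal* otherwise. Since $G$ is compact, a positive definite $Q$ is coercive in $L^2$. A stable state is thus a strict local minimum of $F_T$ in the uniform norm.

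## 3. The series of equilibria

At equilibrium, $c$ is a positive solution of an autonomous semilinear Dirichlet problem in a ball, with a smooth nonlinearity. It is radial by the theorem of Gidas, Ni & Nirenberg [13]. Hence $u=U(\alpha,r)$ with $r=T^{(k-1)/2}|x|$, where
$$U_{rr}+\frac{d-1}rU_r+f(U)=0,\qquad U(\alpha,0)=\alpha,\quad U_r(\alpha,0)=0.$$
Let $m=-r^{d-1}U_r=\int_0^rf(U)\,r'^{\,d-1}dr'$. The equilibria at temperature $T$ correspond one to one to the roots $\alpha$ of
$$d\,m(\alpha,\ell)=T^{-1/\gamma},\qquad\ell=RT^{(k-1)/2}.\tag{3}$$
These relations imply
$$\ell^{2-d}m=\frac1{d\,TR^{d-2}},\qquad\frac{\ell^d}{d\,m}=R^dT^k.\tag{4}$$
The functions $h=\partial_\alpha U$ and $n=\partial_\alpha m$ satisfy
$$h_r=-r^{1-d}n,\qquad n_r=r^{d-1}f'(U)h,\qquad h(0)=1.$$
Thus $n>0$ for small $r$, and the positive zeros of $n$ are simple. We call $z(\alpha)\le\infty$ the first of them. It is a smooth function where it is finite.

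**Lemma 1.** *An equilibrium is stable if $\ell<z(\alpha)$, marginal if $\ell=z(\alpha)$, and unstable if $\ell>z(\alpha)$.*

*Proof.* In the scaled variables, $Q$ is a positive multiple of $\int\psi^2/f'(U)-\int\psi G\psi$ on $B_\ell$. It splits along spherical harmonics.

Suppose that $Q$ is not positive on some nonradial sector. By compactness, there is then a nonzero $v=v(r)Y_j$, with $j\ge1$, which vanishes at $r=\ell$ and solves $-\Delta v=\lambda f'(U)v$ with $0<\lambda\le1$. The function $w=-U_r$ is positive on $(0,\ell]$ and solves the equation for $j=1$, $\lambda=1$. Writing $v(r)=w\zeta$ and normalizing $Y_j$, we get
$$\int\big(|\nabla v|^2-f'(U)v^2\big)\ge\int_0^\ell w^2\zeta_r^2\,r^{d-1}dr>0,$$
a contradiction.

For radial $\psi$, put $P(r)=\int_0^r\psi\,r'^{\,d-1}dr'$, so that $P(0)=P(\ell)=0$. Then $Q$ is proportional to
$$\int_0^\ell\big(P_r^2/f'(U)-P^2\big)r^{1-d}dr,$$
and $n$ solves the Euler equation of this form. If $\ell\le z$, the form equals $\int n^2\,[(P/n)_r]^2\,r^{1-d}dr/f'(U)$. It vanishes only on multiples of $n$, which are admissible only when $\ell=z$. If $\ell>z$, it vanishes at $P=n\mathbf 1_{r<z}$. This function has a corner and is not a critical point, so the form takes negative values. ∎

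**Lemma 2.** *For every $T>0$, Eq. (3) has a least root $\alpha_-$ and a greatest root $\alpha_+$. Neither gives an unstable equilibrium.*

*Proof.* Fix $\ell$ and $\alpha'$. As $\alpha\to-\infty$ we have $m(\alpha,\ell)\to0$, and $m(\alpha,\cdot)<m(\alpha',\cdot)$ on $(0,\ell]$.

As $\alpha\to+\infty$, the opposite inequality holds and $d\,m(\alpha,\ell)>T^{-1/\gamma}$. In (B), this is because $U\ge\alpha-\ell^2/2d$, so that $d\,m\to\ell^d=R^dT^{-1/\gamma}$. In (F), $U\ge\alpha/2$ up to the radius $(3\alpha/f(\alpha))^{1/2}$, where $m$ is already at least of order $\alpha^{3/4}$. So $\alpha_\pm$ exist.

For $\alpha<\alpha_-$, the function $r^{-d}[m(\alpha_-,r)-m(\alpha,r)]$ is positive at $r=0$ and at $r=\ell$. It has no double zero, since $U$ and $U_r$ would then agree at that point for two different values of $\alpha$. It is positive on $[0,\ell]$ for very negative $\alpha$, hence for all $\alpha<\alpha_-$ by continuity. Therefore $n(\alpha_-,\cdot)\ge0$ on $[0,\ell]$, that is, $z(\alpha_-)\ge\ell$. The argument for $\alpha_+$ is symmetric. ∎

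Eliminating $T$ from (3) gives
$$R=\mathcal R(\alpha,\ell),\qquad\mathcal R(\alpha,r)=r\,(d\,m(\alpha,r))^\nu.$$
We have $\partial_r\mathcal R>0$ and $\mathcal R\to\infty$ as $r\to\infty$. In (B), this expresses that the mean density $d\,m/r^d$ decreases to zero. For fixed $R$, the equilibria at all temperatures therefore form a single smooth curve $(\ell(\alpha),T(\alpha))$. The parameter $\alpha$ runs over $\mathbb R$ in (F), and over the half-line $f(\alpha)>R^{-d}$ in (B). Differentiation along this curve gives
$$\Big(1+\frac{\nu\ell m_r}{m}\Big)\frac{dm}{d\alpha}=n(\alpha,\ell).$$
The bracket equals $r\partial_r\ln\mathcal R>0$. Hence $T'(\alpha)<0$ at every stable state.

**Proposition 3.** *For (B) with $d\le2$ and any $R>1$, $T>0$, the equilibrium is unique and stable.*

*Proof.* We compare $n$ with the homologous perturbation $r^df(U)$, familiar from stellar pulsation theory. Set
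$$J=r^df(U)\,h-n\Big(\frac d{1-f(U)}+rU_r\Big).$$
Then $J(0)=0$ and $J_r=-nU_r\,(d\,e^U+2-d)>0$ on $(0,z)$. If $z$ were finite, we would have $h(z)<0$ and so $J(z)<0$, which is impossible. Thus $z=\infty$, and $m(\cdot,\ell)$ is strictly increasing. ∎

## 4. The gaseous and condensed phases

In Secs. 4 and 5 we consider (F), or (B) with $3\le d\le9$.

Let $V$ be the radial solution of the Emden equation $\Delta V+e^V=0$ with $V(0)=0$. Put $\eta_E(y)=-yV'(y)$, and let $\eta_c$ be the value of $\eta_E$ at its first positive critical point. For $d=3$ this is the classical value $\eta_c\simeq2.52$.

Let $R_0$ be the radius of the zero-temperature state of mass $M$. This state is the saturated unit ball in (B), so that $R_0=1$, and the polytrope of index $3/2$ in (F). The Newtonian potential at its surface is
$$c_*=\frac1{d(d-2)R_0^{d-2}}.$$

**Theorem 1.** *For $R$ large enough, there are temperatures $T_c<T_*$ with the following properties.*

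1. *The stable equilibria form exactly two smooth branches, $\rho^{\rm gas}_T$ for $T>T_c$ and $\rho^{\rm cond}_T$ for $T<T_*$. Each ends at a marginal state. All other equilibria are unstable.*
2. *For $T\notin[T_c,T_*]$ the equilibrium is unique.*
3. *We have $\rho_T^{\rm gas}\le CR^{-d}$, while $\rho_T^{\rm cond}$ has mass $O(1/\ln R)$ outside $B_{3R_0}$, uniformly along the branches.*
4. *As $R\to\infty$, with $\Lambda=d\ln R$,*
$$\frac1{T_c}=d\,\eta_cR^{d-2}\big(1+O(R^{-2/\gamma})\big),\qquad\frac{c_*}{T_*}=\Lambda+(1-k)\ln\Lambda+1+\ln(\gamma c_*^k)+o(1).\tag{5}$$

For bacteria in three dimensions, (5) reads $1/T_*=9\ln R+3\ln\ln R+3(1+\ln2)+o(1)$.

The proof rests on two lemmas, which describe the two ends of the series. The first is proved in Appendix A.

**Lemma 4.**

(a) *$z(\alpha)<\infty$ for every $\alpha$.*

(b) *Let $\delta=e^\alpha$ and $y=\sqrt\delta\,r$. Then $U-\alpha=\tilde V(\delta,y)$, where $\tilde V$ is smooth up to $\delta=0$ and $\tilde V(0,\cdot)=V$. The quantities $\sqrt\delta\,z$ and $z^{2-d}m(\alpha,z)$ are smooth and positive up to $\delta=0$, where the second equals $\eta_c$.*

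(c) *The vector $X=(U+2\ln r,\ r^{2-d}m,\ f(U)e^{-U})$ tends to $X_\infty=(\ln(2d-4),2,1)$ as $r\to\infty$. For each $\varepsilon>0$ there is an open neighbourhood $\mathcal N$ of $X_\infty$, independent of $\alpha$, such that $X(r_0)\in\mathcal N$ implies $|r^{2-d}m-2|<\varepsilon$ for all $r\ge r_0$. The same holds for the Emden solution.*

To describe $\alpha\to+\infty$, let $f_\infty=\mathbf 1_{u>0}$ in (B) and $f_\infty=\frac4{3\sqrt\pi}u_+^{3/2}$ in (F). The radial solution of $\Delta U_0+f_\infty(U_0)=0$ with $U_0(0)=\alpha$ is
$$U_0=\alpha\,\theta(r/a),\qquad a\propto\alpha^{(1-k)/2},\qquad\theta(x)=-\kappa(1-x^{2-d})\ \text{ for }x\ge1,$$
with a constant $\kappa>0$. In (B), $\theta=1-x^2$ on $[0,1]$, $a^2=2d\alpha$ and $\kappa=2/(d-2)$. In (F), $\theta$ is the Lane–Emden function of index $3/2$, rescaled to vanish at $1$.

Put $L=\kappa\alpha$. The mass of the core is $m_0=(d-2)La^{d-2}\propto\alpha^{1/\gamma}$, and
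$$m_0'=\frac{dm_0}{d\alpha}=\frac{\kappa m_0}{\gamma L}\asymp a^{d-2},\qquad R_0=a(d\,m_0)^\nu,\qquad L=c_*(d\,m_0)^\gamma.\tag{6}$$
The mass of the halo will be $H(r)=e^{-L}r^d/d$. Define $r_1$ by $H(r_1)=2m_0'/\kappa$. The ratio $r_1/a$ grows exponentially with $\alpha$. The next lemma is proved in Appendix B.

**Lemma 5.** *As $\alpha\to+\infty$:*

(a) *$n>0$ on $(0,2a]$.*

(b) *Uniformly for $2a\le r\le r_1$,*
$$m=m_0+H+o(m_0'),\qquad n=m_0'-\kappa H+o(m_0'),\qquad\partial_\alpha n=\kappa^2H+o(m_0').$$

(c) *Let $y=e^{-L/2}r$ and fix $y_1$. Uniformly for $r\ge r_1$ and $y\le y_1$,*
$$U=-L+V(y)+o(1),\qquad r^{2-d}m=\eta_E(y)+o(1),\qquad r^{2-d}n=-\tfrac\kappa2\,y\,\eta_E'(y)+o(1).$$

*Proof of Theorem 1.* Define $\hat R(\alpha)=\mathcal R(\alpha,z(\alpha))$, which is finite and smooth on $\mathbb R$ by Lemma 4(a). By Lemma 1, the state $\alpha$ is stable, marginal or unstable according as $\hat R(\alpha)$ is greater than, equal to or less than $R$.

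By Lemma 4(b), $\delta^{\gamma/2}\hat R$ is smooth and positive up to $\delta=0$. So $\hat R\to\infty$ as $\alpha\to-\infty$, and $\hat R'<0$ near $-\infty$.

For large $\alpha$, Lemma 5 gives $2a<z<r_1$ and
$$H(z)=(1+o(1))\frac{m_0'}\kappa=(1+o(1))\frac{m_0}{\gamma L}.\tag{7}$$
At $r=z$ we have $\partial_\alpha n>0$ and $n_r<0$, so $z'>0$. Also $\partial_\alpha\mathcal R=0$ there, since $n=0$. Hence $\hat R'=z'\,\partial_r\mathcal R>0$. Moreover $\hat R\sim R_0z/a\to\infty$.

Choose $A$ so that $\hat R$ is strictly monotone on each half-line of $|\alpha|\ge A$, and let $R>\max_{[-A,A]}\hat R$. Then $\hat R=R$ has exactly two roots, $\alpha_c<-A$ and $\alpha_*>A$. The states between them are unstable. Those with $\alpha<\alpha_c$ or $\alpha>\alpha_*$ are stable, and $T'(\alpha)<0$ on these two branches. We set $T_c=T(\alpha_c)$ and $T_*=T(\alpha_*)$.

At $\alpha_c$ we have $\ell=z$ and $\delta=O(R^{-2/\gamma})$. The formula for $T_c$ follows from (4) and Lemma 4(b). At $\alpha_*$, Eqs. (3), (6) and (7) give
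$$\frac{c_*}{T_*}=L\Big(\frac m{m_0}\Big)^\gamma=L+1+o(1).$$
By (4) and (7),
$$e^{-L}R^dT_*^k=\frac{H(z)}m=\frac{1+o(1)}{\gamma L}.$$
Taking logarithms, $L=\Lambda+(1-k)\ln L+\ln(\gamma c_*^k)+o(1)$. This proves (5), and shows that $T_c<T_*$ for large $R$.

By Lemma 2, for every $T$ both $\alpha_-$ and $\alpha_+$ lie on the two branches or at their ends. If $T\notin[T_c,T_*]$, only one branch can have this temperature, and it does so at most once. Hence $\alpha_-=\alpha_+$. This proves item 2, and shows that the branches cover $(T_c,\infty)$ and $(0,T_*)$.

It remains to prove item 3. On the gaseous branch, $\max\rho/\min\rho\le f(\alpha)/f(U(\alpha,z))$ is bounded by Lemma 4(b), and the mean density is $R^{-d}$. On the condensed branch, $2a<\ell<z$, because $\mathcal R(\alpha,2a)\to2R_0$. Lemma 5(b) shows that the fraction of mass beyond $r=2a$ is $O(1/L)=O(1/\ln R)$. This radius corresponds to $|x|=(2+o(1))R_0$. ∎

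## 5. The number of equilibria

The equilibria of the classical gas are the roots of $\eta_E(y)=\eta$, where $\eta=1/(d\,TR^{d-2})$. The function $\eta_E$ oscillates around $2$, which produces the classical spiral [14]. The regularized series runs along this spiral twice, inward without a core and outward with a tiny core, before it reaches the condensed branch. This behaviour was observed numerically in [2].

**Theorem 2.** *Let $\eta>0$ be different from $2$ and from the critical values of $\eta_E$. Let $N$ be the number of roots of $\eta_E(y)=\eta$. For all large $R$, there are exactly $2N+1$ equilibria at the temperature $T=1/(d\,\eta R^{d-2})$.*

*Proof.* By (3) and (4) we must count the roots $\alpha$ of $\ell^{2-d}m(\alpha,\ell)=\eta$, where $\ell\to\infty$.

Take $\mathcal N$ from Lemma 4(c) with $\varepsilon<|\eta-2|$, and $y_1$ such that the Emden solution is in $\mathcal N$ at $y_1$. The roots of $\eta_E=\eta$ are simple and lie in $(0,y_1)$, so $N$ is finite. By Lemmas 4(b) and 5(c), we can enlarge $A$ so that $X\in\mathcal N$ at $r=y_1e^{-\alpha/2}$ when $\alpha\le-A$, and at $r=y_1e^{L/2}$ when $\alpha\ge A$.

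*Case $|\alpha|\le A$.* Each orbit enters the open set $\mathcal N$. By compactness, all do so before a common radius. There is therefore no root when $\ell$ is large.

*Case $\alpha\le-A$.* A root must satisfy $y=e^{\alpha/2}\ell<y_1$. As a function of $y$,
$$\ell^{2-d}m=-y\,\tilde V_y(y^2/\ell^2,y)$$
converges to $\eta_E$ in $C^1[0,y_1]$. This gives exactly $N$ roots.

*Case $\alpha\ge A$.* A root must satisfy $y=e^{-L/2}\ell<y_1$. This forces $\alpha\to\infty$, so Lemma 5 applies.

Suppose first that $\ell\ge r_1$. Choose $y_0>0$ with $\eta_E<\eta/2$ on $[0,y_0]$. By Lemma 5(c) there is no root with $y\le y_0$. On $[y_0,y_1]$ the condition $\ell\ge r_1$ is automatic, because $e^{-L/2}r_1\to0$. At fixed $\ell$ we have $\partial_\alpha=-\frac\kappa2y\partial_y$, so Lemma 5(c) says that $\ell^{2-d}m\to\eta_E$ in $C^1[y_0,y_1]$. This gives exactly $N$ more roots.

Suppose next that $\ell<r_1$. If $\ell\ge z$, then $\ell^{2-d}m=O(L(a/z)^{d-2})\to0$, so there is no root. A root thus has $\ell<z$ and is stable. By Theorem 1 it is $\rho^{\rm cond}_T$. This state exists since $T<T_*$, and it satisfies $\ell<z<r_1$. It is the last root. ∎

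For (F), this is the problem of [11], where the mass is $4\pi\eta$ and the limit of weak degeneracy is $\ell\to\infty$. Let $M_*^j$ and $M^*_j$ be the successive local minima and maxima of $4\pi\eta_E$. Then $N=2j+1$ for masses in $(M_*^j,M_*^{j+1})$, and $N=2j$ for masses in $(M^*_{j+1},M^*_j)$. In [11] at least $2j$ solutions are constructed, and the exact numbers are conjectured to be $4j+1$ and $4j-1$ respectively. Theorem 2 shows that, with this labelling, they are $4j+3$ and $4j+1$.

## 6. The hysteretic cycle

We now let the temperature vary slowly, with $R$ fixed as in Theorem 1. Let $T(s)$, $s\ge0$, be continuous and take values in a compact subset of $(0,\infty)$, with $T(0)\notin[T_c,T_*]$. Assume that it equals $T_c$ or $T_*$ only at isolated times, and that it crosses the threshold at each of them.

Away from these times, define $\bar\rho(s)=\rho^{\rm gas}_{T(s)}$ if the most recent visit of $T$ outside $[T_c,T_*]$ was above $T_*$, and $\bar\rho(s)=\rho^{\rm cond}_{T(s)}$ if it was below $T_c$. This is the cycle drawn in [1].

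**Theorem 3.** *Let $\rho^\varepsilon$ be any solutions of (1) with temperature $T(\varepsilon t)$ and uniformly bounded initial data of mass $M$. No symmetry is assumed. As $\varepsilon\to0$,*
$$\|\rho^\varepsilon(s/\varepsilon)-\bar\rho(s)\|_{L^\infty}\to0,$$
*locally uniformly for $s>0$ away from the crossing times. For (B) with $d\le2$ and any $R>1$, the limit is instead the unique equilibrium at temperature $T(s)$, for all $s>0$.*

General limits of slowly driven gradient flows are studied in [15]. Here Theorem 1 identifies the limit, and no local analysis of the jumps is needed.

*Proof.* Let $\varepsilon_j\to0$ and $\varepsilon_jt_j\to s>0$. By Appendix C, a subsequence of $\rho^{\varepsilon_j}(t_j+\cdot)$ converges locally uniformly to a solution $\tilde\rho$ at the constant temperature $T(s)$, defined for all $t\in\mathbb R$. Its free energy is bounded and nonincreasing. Time translates of $\tilde\rho$ towards $\pm\infty$ therefore converge, along subsequences, to solutions of constant free energy. By (2), these are equilibria.

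Suppose that the equilibrium at $T(s)$ is unique. Then the free energy of $\tilde\rho$ has the same limit at both ends, so it is constant and $\tilde\rho$ is that equilibrium. This proves locally uniform convergence where $T(s)\notin[T_c,T_*]$. By Proposition 3, it also proves the statement for $d\le2$.

Now let $T(s_2)\in(T_c,T_*)$, and suppose that the last threshold crossed was $T_*$. The other case is identical. Choose $s_1\in(0,s_2)$ with $T(s_1)>T_*$ and $T>T_c$ on $[s_1,s_2]$.

For every small $\beta>0$ and every $T\in T([s_1,s_2])$, the state $\rho_T^{\rm gas}$ is the strict minimizer of $F_T$ in the closed uniform ball of radius $\beta$ around it, at fixed mass. It is also the only equilibrium in this ball. Indeed, on this compact piece of the branch $Q$ is uniformly coercive and $n(\alpha,\ell)$ is bounded away from zero, while $\alpha$ is determined by the central density.

Assume that, along a sequence, the distance from $\rho^{\varepsilon_j}(t)$ to $\rho^{\rm gas}_{T(\varepsilon_jt)}$ reaches $\beta$ for the first time after $s_1/\varepsilon_j$ at some $t_j\le s_2/\varepsilon_j$. Convergence is already known near $s_1$, so $t_j-s_1/\varepsilon_j\to\infty$. The limit $\tilde\rho$ then lies in the closed ball for all $t\le0$, and on its boundary at $t=0$. Its only possible limit point at $-\infty$ is the centre. Hence $F_T[\tilde\rho(0)]\le F_T[\rho_T^{\rm gas}]$, which contradicts strict minimality. Since $\beta$ is arbitrary, convergence is uniform on $[s_1,s_2]$. ∎

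## 7. Containers of arbitrary shape

A biological container is seldom spherical. Consider (B) in any dimension $d\ge3$, with $\Omega=R\,\Omega_1$. Here $\Omega_1$ is a smooth bounded connected domain that contains the origin and has volume $|B_1|$. We take the constant temperature $T=\tau/\Lambda$, and measure the aggregated fraction of the population by
$$\varphi[\rho]=\frac1M\int\Big(\rho-\frac1{\ln R}\Big)_+.$$

**Theorem 4.** *Fix $\tau>0$, let $c_*=1/(d(d-2))$, and let $R\to\infty$.*

1. *If $\tau<c_*$, a solution starting from $\mathbf 1_{B_1}$ has $\inf_{t\ge0}\varphi\to1$, and a solution starting from the uniform density has $\sup_{t\ge0}\varphi\to0$.*
2. *If $\tau>c_*$ and $R$ is large, there is a unique equilibrium. It equals $(1+o(1))R^{-d}$ uniformly, and it attracts all solutions.*

*Proof.* Let $\Gamma$ be the Newtonian kernel. We use $0\le c\le\Gamma*\rho$ and
$$\|\Gamma*w\|_\infty\le C\|w\|_1^{2/d}\|w\|_\infty^{1-2/d}.\tag{8}$$

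*Item 1.* Write $\rho=\rho_1+\rho_2$ with $\rho_2=\min(\rho,1/\ln R)$, so that $\rho_1$ has mass $\varphi M$. By (8), $\rho_2$ contributes $o(1)$ to the interaction energy. By Riesz's rearrangement inequality [16] and Newton's theorem, the energy of $\rho_1$ is at most that of a saturated ball of the same mass. Hence
$$\frac12\int\rho c\le\frac{Mc_*}{1+\gamma}\varphi^{1+\gamma}+o(1).$$
For the entropy we use
$$-\rho\ln\rho-(1-\rho)\ln(1-\rho)\le\rho+\rho_1\ln\ln R-\rho_2\ln\rho_2,$$
together with Jensen's inequality $-\int\rho_2\ln\rho_2\le(1-\varphi)M\Lambda+M$. Uniformly in $\rho$, we obtain
$$\frac{F_T[\rho]}M\ge\mathcal E(\varphi)-o(1),\qquad\mathcal E(\varphi)=-\frac{c_*\varphi^{1+\gamma}}{1+\gamma}-\tau(1-\varphi).$$
Thus the leading part of a core-halo ansatz of the type used in [2] is a true lower bound.

Since $\mathcal E'=\tau-c_*\varphi^\gamma$, the points $0$ and $1$ are strict local minima of $\mathcal E$ on $[0,1]$ when $\tau<c_*$. The uniform density has $\varphi=0$ and $F_T/M\le\mathcal E(0)$. The density $\mathbf 1_{B_1}$ has $\varphi=1-o(1)$ and $F_T/M=\mathcal E(1)+O(R^{2-d})$. Along a solution, $F_T$ decreases and $\varphi$ is continuous. This proves item 1.

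*Item 2.* An equilibrium has the form $\rho=f(\lambda+c/T)$ with $\lambda$ constant. As $c\ge0$, we have $f(\lambda)\le R^{-d}$, and so $\rho\le2e^{(c-\tau)/T}$.

Fix $b\in(c_*,\tau)$ and let $S=\{c>b\}$. Outside $S$ the density is bounded by a negative power of $R$. By (8), $\Gamma*(\rho\mathbf 1_S)\ge b-o(1)$ on $S$.

Suppose that $S$ is not empty, and write $|S|=|B_\varrho|$. Integrate the last inequality against the equilibrium measures of compact subsets of $S$. Since balls minimize capacity at given volume [16], we find
$$\int_S\rho\ge(b-o(1))\,{\rm cap}(B_\varrho)=(b-o(1))\frac{M\varrho^{d-2}}{c_*}.$$
On the other hand, $\int_S\rho\le M\min(1,\varrho^d)\le M\varrho^{d-2}$. This contradicts $b>c_*$. So $S$ is empty, (8) gives $c=o(T)$, and $\rho=(1+o(1))R^{-d}$.

For two equilibria, $T(u-\tilde u)-(c-\tilde c)$ is constant. Multiplying by $\rho-\tilde\rho$ and integrating,
$$\tfrac12TR^d\|\rho-\tilde\rho\|_2^2\le\int(\rho-\tilde\rho)\,G(\rho-\tilde\rho)\le CR^2\|\rho-\tilde\rho\|_2^2.$$
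Hence $\rho=\tilde\rho$ for large $R$. By Appendix C and (2), every solution has limit points and these are equilibria. This gives existence and attraction. ∎

## 8. Conclusion

We have derived the collapse–explosion cycle of [1] from the evolution equations, for fermions and for bacteria. The two models differ only through the constants $k$, $\gamma$ and $c_*$. The collapse temperature is of order $R^{2-d}$ and the explosion temperature of order $1/\ln R$, so the cycle is very wide. Although the number of equilibria can be arbitrarily large, at most two of them are stable.

For $d\ge3$, our results concern large containers. We have not determined the phase diagram for moderate $R$. For $d\ge10$ the classical spiral disappears, the proof of Lemma 4(a) fails, and only Theorem 4 is established. Degradation of the chemical and the microcanonical dynamics are not covered.

## Appendix A: The isothermal regime

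We prove Lemma 4. In both models $f(u)=e^uq(e^u)$, where $q$ is smooth, positive and decreasing on $(-1,\infty)$, with $q(0)=1$. Indeed, $q(x)=1/(1+x)$ in (B), and $q(x)=\frac2{\sqrt\pi}\int_0^\infty\sqrt v\,dv/(e^v+x)$ in (F). In particular, $f$, $f'$ and $f''$ are all equivalent to $e^u$ as $u\to-\infty$.

**A1. Large distances.** Put $t=\ln r$ and $W=U+2t$, and write $q$ for $q(e^U)$. This is a nondecreasing function of $t$, bounded between a positive constant and $1$. The Emden equation is the case $q\equiv1$. We have $r^{2-d}m=2-\dot W$ and
$$\ddot W+(d-2)\dot W+qe^W=2(d-2).$$
Let
$$E=\tfrac12\dot W^2+qe^W-2(d-2)W+C.$$
We choose $C$, depending only on a lower bound for $q$, so that $2E\ge\dot W^2+qe^W+|W|$. Then
$$\dot E=-(d-2)\dot W^2+\dot q\,e^W\le2(\dot q/q)E,\qquad\text{so}\quad E(t)\le\frac{E(t_0)}{q(t_0)^2}\quad(t\ge t_0).\tag{9}$$
Thus $W$, $\dot W$ and $\ddot W$ are bounded for $t\ge0$, and $\int_0^\infty\dot W^2<\infty$. It follows that $\dot W\to0$, $U\to-\infty$ and $q\to1$. Since $\ddot W$ is uniformly continuous, $\ddot W\to0$ as well. Hence $e^W\to2(d-2)$, that is, $X\to X_\infty$.

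Let $E_1$ be $E$ with $q$ replaced by $1$, using a constant $C$ valid for $q\ge1/2$. We have $E_1\le E\,[1+2(1-q)/q]$, and $E_1$ is minimal at $(W,\dot W)=(\ln(2d-4),0)$. If $X(t_0)$ is close to $X_\infty$, then (9) shows that $\frac12\dot W^2\le E_1-\min E_1$ stays small for all $t\ge t_0$. This proves (c).

We also obtain $r^2f'(U)\to2(d-2)$. This limit exceeds $(d-2)^2/4$ when $3\le d\le9$. By Sturm comparison with Euler's equation, the solution $h$ of $\Delta h+f'(U)h=0$ has infinitely many zeros. By Rolle's theorem, so has $n$. This proves (a), including for the Emden equation.

**A2. Small central density.** The function $\tilde V=U-\alpha$ solves
$$\Delta_y\tilde V+e^{\tilde V}q(\delta e^{\tilde V})=0,\qquad\tilde V(\delta,0)=0.$$
The function $h$ solves the linearized equation in the variable $y$, with $h(0)=1$. Both depend smoothly on $\delta$ near $0$. At $\delta=0$, scale invariance gives $h=1+yV'/2=1-\eta_E/2$.

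The first positive zero of $h_y$ is $\sqrt\delta\,z$. At $\delta=0$ it is finite by A1, it is simple, and it is the first positive critical point of $\eta_E$. Since also $h_{yy}(0)<0$, the implicit function theorem gives (b).

## Appendix B: The core-halo regime

We prove Lemma 5. A regular radial solution of $-\Delta v=w$ satisfies
$$v(r)=v(0)-\int_0^rK(r,r')\,w(r')\,r'dr',\qquad K(r,r')=\frac{\big(1-(r'/r)^{d-2}\big)_+}{d-2}\in[0,1].\tag{10}$$
In both models, $f$ is a positive superposition of translates of the logistic function. Therefore $|f''|\le f'$ and $|f'''|\le f'$. For $|v|\le1$ and $j=0,1,2$, this yields
$$|f^{(j)}(U_0+v)-f^{(j)}(U_0)|\le3|v|\,f'(U_0).\tag{11}$$

**B1. The core.** Put $x=r/a$. On $[0,2]$, the three measures
$$a^2(f-f_\infty)(U_0)\,dx,\qquad a^2f'(U_0)\,dx,\qquad a^2f''(U_0)\,dx$$
have bounded total variation, and converge weakly to $0$, $\mu$ and $0$ respectively. The measure $\mu$ is as follows.

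- In (B), $\mu$ is a point mass of weight $d$ at $x=1$. Indeed, $f-f_\infty$, $f'$ and $f''$ are $O(e^{-|u|})$, with integrals $0$, $1$ and $0$ over $\mathbb R$. Only the neighbourhood of $x=1$ contributes, and there $a^2|dx|=(d+o(1))|dU_0|$.
- In (F), $\mu=a^2f_\infty'(U_0)\,dx$, which does not depend on $\alpha$. Indeed, $a\to0$, while $f-f_\infty$, $f'-f_\infty'$ and $f''$ are bounded on $\mathbb R$ by Sommerfeld's expansion.

The functions $x\mapsto xK(r,ax)$ are uniformly bounded and Lipschitz on $[0,2]$. Weak convergence is therefore uniform on this family, and on its products with a fixed continuous function.

Let
$$h_0(x)=\partial_\alpha U_0=\theta-\tfrac{1-k}2\,x\theta'.$$
It solves $-\Delta_xh_0=\mu h_0$ with $h_0(0)=1$, and tends to $-\kappa$ at infinity. In (B), $h_0=1$ for $x\le1$ and $h_0=-\kappa+(\kappa+1)x^{2-d}$ for $x\ge1$. In (F), $h_0=\theta+x\theta'/4$, and the Lane–Emden equation gives $h_0'\le3\theta'/4$. In both cases $h_0'<0$ wherever $h_0<1$, and $h_0(2)<0$.

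**B2. The halo.** On $[2a,aL^2]$ we have $U_0\le-L/2$. The contribution of this interval to each integral below is exponentially small in $\alpha$. On $[aL^2,r_1]$ we have $U_0=-L+o(1)$ and $h_0=-\kappa+o(1)$. Moreover,
$$e^{-L}r_1^2=O\big((a/r_1)^{d-2}\big)\to0.$$
Consequently,
$$\int_{2a}^{r_1}e^{U_0}r\,dr\to0,\qquad\int_0^{r_1}f'(U_0)\,r\,dr=O(1).\tag{12}$$

**B3. The solution and its two derivatives.** By (10), B1 and (12), uniformly on $[0,r_1]$,
$$U-U_0=-\int_0^rK\,[f(U)-f(U_0)]\,r'dr'+o(1).$$
As long as $|U-U_0|\le1$, Eqs. (11), (12) and Gronwall's lemma give $U-U_0=o(1)$. By continuity, this holds on all of $[0,r_1]$.

Next, $h=1-\int Kf'(U)h\,r'dr'$. By B1, (11) and (12), the function $h_0(r/a)$ solves the same equation up to $o(1)$. Gronwall's lemma gives $h=h_0+o(1)$.

Finally,
$$\partial_\alpha h=-\int_0^rK\,\big[f'(U)\,\partial_\alpha h+f''(U)h^2\big]\,r'dr'.$$
The integral of the second term is $o(1)$, because the third measure in B1 tends to zero. Hence $\partial_\alpha h=o(1)$.

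The quantities $m$, $n$ and $\partial_\alpha n$ are the integrals against $r^{d-1}dr$ of
$$f(U),\qquad f'(U)h,\qquad f'(U)\,\partial_\alpha h+f''(U)h^2.$$
By B1, the interval $[0,2a]$ contributes $m_0$, $a^{d-2}\int h_0x^{d-1}d\mu=m_0'$ and $0$, with errors $o(a^{d-2})$. By B2, the interval $[2a,r]$ contributes $H$, $-\kappa H$ and $\kappa^2H$, with errors of the same order. This proves (b).

Let $x_1<2$ be the point where $h_0=1/2$. On $(0,x_1a]$ we have $h>0$, and so $n>0$. The measure $\mu$ has no atom in $[x_1,2]$. On that interval, $a^{2-d}n$ therefore converges uniformly to $-x^{d-1}h_0'(x)>0$. This proves (a).

**B4. The outer region.** At $r=r_1$ we have $U=-L+o(1)$ and $h=-\kappa+o(1)$. Also $r_1^{2-d}m=o(1)$ and $r_1^{2-d}n=o(1)$, since $r_1/a$ is exponentially large. For $r\ge r_1$ we have $U\le-L+o(1)$, so $f(U)$ and $f'(U)$ both equal $(1+o(1))e^U$.

Use the variable $y=e^{-L/2}r$, and let $\bar y=e^{-L/2}r_1$, which tends to $0$. Integrating the equations from $r_1$ gives, for $\bar y\le y\le y_1$,
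$$U+L=o(1)-\int_{\bar y}^yK(y,y')\,e^{U+L}\,y'dy',\qquad h=-\kappa+o(1)-\int_{\bar y}^yK(y,y')\,(1+o(1))\,e^{U+L}h\,y'dy'.$$
Up to $o(1)$, these are the integral equations for $V$ and $-\kappa(1-\eta_E/2)$. Gronwall's lemma gives uniform convergence to these functions. Substitution in the integrals defining $m$ and $n$ proves (c).

## Appendix C: Bounds on the evolution

Write (1) as $\partial_t\rho=\nabla\cdot(D\nabla\rho-\rho\,\mathbf b)$. In (B), $D=T$ and $\mathbf b=(1-\rho)\nabla c$. In (F), $D=Tf(u)/f'(u)\asymp1+\rho^{2/3}$ and $\mathbf b=\nabla c$. The constants below depend only on $\Omega$, on the compact range of $T$, and on a bound for the initial data.

In (B), $\rho$ and $\mathbf b$ are bounded. In (F), we test the equation with $\rho^3$. Since the outward derivative of $c$ on $\partial\Omega$ is nonpositive,
$$\frac d{dt}\int\rho^4+C^{-1}\int|\nabla\rho^{7/3}|^2\le3\int\rho^5.$$
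At fixed mass, the Sobolev and Hölder inequalities give
$$\|\rho\|_{14}^{14/3}\le C\Big(1+\int|\nabla\rho^{7/3}|^2\Big),\qquad\int\rho^5\le C\|\rho\|_{14}^{56/13}.$$
As $56/13<14/3$, we obtain $\frac d{dt}\int\rho^4+\int\rho^4\le C$. So $\rho$ is bounded in $L^4$, and $\mathbf b$ is bounded by elliptic regularity. The Moser–Alikakos iteration [17] for the linear equation then bounds $\rho$ in $L^\infty$, uniformly in time. With these bounds, the usual Schauder fixed point construction yields global solutions.

In both models, $\rho$ thus solves a linear, uniformly parabolic equation in divergence form with bounded coefficients and zero flux. Solutions of such equations are Hölder continuous, and nonnegative ones satisfy the Harnack inequality [18]. These estimates extend to the boundary by flattening and reflection.

For $t\ge t_0>0$, it follows that $\rho$ is uniformly Hölder continuous. Since its mean is $R^{-d}$, it is also bounded away from $0$. In (B), the same argument applies to $1-\rho$. Testing with $\rho$ bounds it in $L^2(t,t+1;H^1)$, uniformly in $t$.

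These estimates give the compactness used in Secs. 6 and 7, and allow passage to the limit in the weak formulation. They also make $Tu-c$ an admissible test function, which proves (2) for $t>0$. Finally, $F_T$ is continuous at $t=0$, because $\rho$ is bounded and continuous in time with values in $L^2$.

## References

[1] P.-H. Chavanis, M. Ribot, C. Rosier, C. Sire, *On the analogy between self-gravitating Brownian particles and bacterial populations*, Banach Center Publ. 66 (2004), 103.

[2] P.-H. Chavanis, *Phase transitions in self-gravitating systems: self-gravitating fermions and hard-sphere models*, Phys. Rev. E 65 (2002), 056123.

[3] P.-H. Chavanis, *Gravitational phase transitions with an exclusion constraint in position space*, arXiv:1309.2843.

[4] B. Bakhti et al., *Density profiles of a self-gravitating lattice gas in one, two, and three dimensions*, arXiv:1801.06878.

[5] P. Hertel, W. Thirring, *Free energy of gravitating fermions*, Comm. Math. Phys. 24 (1971), 22.

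[6] J. Messer, *On the gravitational phase transition in the Thomas–Fermi model*, J. Math. Phys. 22 (1981), 2910.

[7] P. Biler, Ph. Laurençot, T. Nadzieja, *On an evolution system describing self-gravitating Fermi–Dirac particles*, Adv. Differential Equations 9 (2004), 563.

[8] R. Stańczy, *Steady states for a system describing self-gravitating Fermi–Dirac particles*, Differential Integral Equations 18 (2005), 567.

[9] T. Hillen, K. Painter, *Global existence for a parabolic chemotaxis model with prevention of overcrowding*, Adv. Appl. Math. 26 (2001), 280.

[10] M. Burger, M. Di Francesco, Y. Dolak-Struss, *The Keller–Segel model for chemotaxis with prevention of overcrowding: linear vs. nonlinear diffusion*, SIAM J. Math. Anal. 38 (2006), 1288.

[11] J. Dolbeault, R. Stańczy, *Bifurcation diagrams and multiplicity for nonlocal elliptic equations modeling gravitating systems based on Fermi–Dirac statistics*, arXiv:1309.1930.

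[12] D. Bors, R. Stańczy, *Dynamical system modeling fermionic limit*, arXiv:1612.05442.

[13] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry and related properties via the maximum principle*, Comm. Math. Phys. 68 (1979), 209.

[14] D. D. Joseph, T. S. Lundgren, *Quasilinear Dirichlet problems driven by positive sources*, Arch. Rational Mech. Anal. 49 (1973), 241.

[15] V. Agostiniani, R. Rossi, G. Savaré, *Singularly perturbed gradient flows and evolution of critical points in infinite dimensions*, arXiv:2603.17458.

[16] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001, Chapters 3 and 11.

[17] N. D. Alikakos, *$L^p$ bounds of solutions of reaction-diffusion equations*, Comm. Partial Differential Equations 4 (1979), 827.

[18] D. G. Aronson, J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Rational Mech. Anal. 25 (1967), 81.
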